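# Chaos in the Ray–Ghosh system: horseshoes and the time scale needed for chaos control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic system $\epsilon\dot x=-x+y+z$, $\dot y=xy-z$, $\dot z=-axz+y+b$. Ray and Ghosh observed numerically that it is chaotic and that the chaos disappears when the time-scale ratio $\epsilon$ is lowered. We prove, without computer assistance, that both phenomena occur, and we locate the transition up to a constant factor. Fix $b>0$ and let $a\ge2$, $0<\epsilon\le1$. If $a\epsilon/\log a$ is large, there is a topological horseshoe with at least a constant times $\sqrt{a\epsilon/\log a}$ symbols. This includes the original system, $\epsilon=1$, for all large $a$. If $a\epsilon/\log a$ is small, every compact invariant set in $\mathbb R^3$ has zero topological entropy.

*Keywords:* Topological horseshoe, canard, topological entropy, slow-fast dynamics, chaos control.

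## 1. Introduction

Many simple quadratic flows are known to be chaotic only through simulation. One of them is the system of Ray and Ghosh [2020],
$$
\epsilon\dot x=-x+y+z,\qquad \dot y=xy-z,\qquad \dot z=-axz+y+b, \tag{1}
$$
with $a,b>0$ and $0<\epsilon\le1$. For $\epsilon=1$ they found a period-doubling route to chaos. They then scanned the window $a\in[0,5]$, $b\in[0.01,0.5]$, found no chaos at $\epsilon=0.1$, and proposed lowering $\epsilon$ as a method of control. Both findings are numerical, and we know of no proof of either.

General tools exist for both questions. Canards [Benoît *et al.*, 1981] and secondary canards [Wechselberger, 2005] organize oscillations of mixed amplitude. Chaotic canards were constructed in other systems by Pokrovskii *et al.* [2008] and Haiduc [2009]. Symbolic dynamics can be obtained by shooting [Hastings & Troy, 1996], or by the method of stretching along paths of Papini and Zanolin (see [Pireddu & Zanolin, 2007]). In the other direction, slow manifolds [Fenichel, 1979] and cones of rank two [Smith, 1980; Niu & Xie, 2021] give Poincaré–Bendixson theorems. For (1), these apply in a prescribed bounded region with $a$ fixed. They do not exclude chaotic sets whose size grows as $\epsilon\to0$, and they do not determine how small $\epsilon$ must be.

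In this paper we prove the following result. Invariant sets are understood to be invariant in both time directions.

**Theorem.** *For every $b>0$ there are positive constants $c_1,c_2,c_3,a_0$ such that the following holds for all $a\ge2$ and $0<\epsilon\le1$.*

**(I)** *If $a\epsilon\ge c_2\log a$, then (1) has a compact invariant set on which a Poincaré map is semiconjugate to the full two-sided shift on*
$$N\ge\max\Big\{2,\;c_3\sqrt{a\epsilon/\log a}\Big\}$$
*symbols. Every periodic sequence is realized by a periodic orbit. The topological entropy of the flow on this set is at least $(c_3/\epsilon)\log N$.*

**(II)** *If $a\epsilon\le c_1\log a$, then every compact invariant set of (1) is a Lipschitz graph over a subset of the $(y,z)$-plane and has zero topological entropy. If also $a\ge a_0$, the only solution bounded on $\mathbb R$ is the unique equilibrium.*

Thus the original system is chaotic for every $b>0$ and all large $a$, with entropy at least of order $\log a$. Lowering $\epsilon$ removes the chaos from the whole phase space, and for large $a$ the ratio required is of order exactly $(\log a)/a$.

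Section 2 constructs the horseshoe and proves (I). Section 3 proves (II), and Section 4 concludes. The global a priori bound used in Section 3 is derived in the Appendix.

## 2. Model and chaotic dynamics

Put
$$s=t/\epsilon,\qquad \rho=-y=b+\epsilon r,\qquad A=a\epsilon,\qquad \nu=\sqrt{(\log a)/A}.$$
With $'=d/ds$, system (1) becomes
$$
x'=z-\rho-x,\qquad r'=x\rho+z,\qquad z'=-Axz-\epsilon^2r. \tag{2}
$$
The quantities $w=r-x$ and $g=x^2/2+z/A$ have derivatives that do not contain $z$:
$$
w'=\rho+x+x\rho,\qquad g'=-x(\rho+x)-\epsilon^2r/A. \tag{3}
$$

Fix $\epsilon_0\in[0,1]$. We prove (I) when $\nu+|\epsilon-\epsilon_0|$ is small. Compactness of $[0,1]$ then gives constants depending only on $b$. In this section $o(1)$ refers to $\nu+|\epsilon-\epsilon_0|\to0$, which forces $a\ge A\to\infty$. The letters $c,C$ denote positive constants independent of $a$ and $\epsilon$.

The mechanism is as follows. The plane $z=0$ attracts for $x>0$ and repels for $x<0$. An orbit arriving near $x=r=0$ makes $n$ small turns, follows the repelling half-plane, and is sent back by a large spike in $z$. The number $n$ is the symbol.

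### 2.1. The large loop

The reduced system is
$$
x'=-\rho-x,\qquad r'=x\rho,\qquad \rho=b+\epsilon_0r>0. \tag{4}
$$
Along it, $(r+x^2/2)'=-x^2$. A solution starting at $(x,r)$ with $x>0$ reaches $x=0$ with $r$ increasing. Let $\Pi(x,r)$ be the value of $r$ on arrival. By uniqueness of solutions, $\Pi$ is increasing in $r$.

Let $(\xi(s),\chi(s))$ be the solution of (4) starting at $(0,0)$. It satisfies $-b\le\xi<0$ for $s>0$. A spike will nearly preserve $w$ and $g$, and so act as $(x,r)\mapsto(-x,r-2x)$. We therefore define
$$R(s)=\Pi\big(-\xi(s),\,\chi(s)-2\xi(s)\big).$$
For small $s>0$ we have $R\ge\chi-2\xi=2bs+O(s^2)>0$. Also
$$R\le\chi-2\xi+\xi^2/2=2|\xi|-I,\qquad I(s)=\int_0^s\xi^2 .$$
If $R\ge0$ for all $s>0$, then $I'\ge I^2/4$ and $I$ blows up in finite time, which is impossible. Hence there are $0<s_1<s_2$ with
$$
R(s_1)>0>R(s_2). \tag{5}
$$

Set $d=\frac13\min_{[s_1,s_2]}|\xi|$, $\delta=\frac1{10}\min\{1,b\}$ and $B=\{|x|,|r|\le\delta\}$. Let $\Omega\subset\{b+\epsilon_0r>0\}$ be a compact neighbourhood of $B$ and of the following arcs of (4):

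- the arc $(\xi,\chi)$ for $0\le s\le s_2$;
- the arcs from $(-\xi(s),\chi(s)-2\xi(s))$ to $x=0$, for $s_1\le s\le s_2$;
- the arcs from $x=d$ to $\{x=0,\ |r|\le\delta\}$.

Fix $0<h\le b/10$ such that $\rho\ge4h$ on $\Omega$ for $\epsilon$ near $\epsilon_0$. Over $B$ we have
$$
0.9b\le\rho\le1.1b,\qquad \tfrac b2\le w'\le2b,\qquad -2b\le x'\le-\tfrac b2\ \text{ if }|z|\le h. \tag{6}
$$

**Lemma 1.**
*(a) Let a solution of (2) start with $x>0$, $|z|\le h/2$ and $(x,r)$ close enough to one of the above arcs in $x\ge0$. Until it reaches $x=0$, it has $|z|<h$ and $x'\le-3h$, and $(x,r)$ is within $o(1)$ of the corresponding solution of (4). After any fixed positive time, $z=o(1)$.*

*(b) Let a solution start with $x=0$, $|z|<h$ and $|r|$ small. As long as $|z|\le h$ and $0<s\le s_2$, it has $x<0$, and $(x,r)$ is within $o(1)$ of the corresponding solution of (4).*

*(c) Over $\Omega$, if $|z|=h$ and $z'=0$, then $zz''>0$. In particular, a first arrival at $|z|=h$ from $|z|<h$ is transversal.*

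*Proof.* In (a), while $|z|\le h$, $x\ge0$ and $(x,r)\in\Omega$, we have $x'\le-3h$. Thus $\int_v^sx\ge\frac32h(s-v)^2$, and variation of constants gives
$$|z(s)|\le\tfrac h2e^{-3Ahs^2/2}+O(A^{-1/2}).$$
In (b), $x'\le-2h$ for $-h\le x\le0$, so $x\le-h\min\{2s,1\}$. Integrating $|z|'\ge A|xz|-C$ gives $A\int|xz|\le C$.

In both cases $\int|z|=O(A^{-1/2})$. Gronwall's inequality gives the comparison with (4), which keeps $(x,r)$ in $\Omega$.

In (c), $z'=0$ gives $x=O(1/A)$. Hence $x'\le-2h$ and $zz''=-Ah^2x'+O(1)>0$. ∎

**Lemma 2.** *Let the solution in Lemma 1(b) start with $r=r_0$ and first reach $|z|=h$ at a time $e\in[s_1,s_2]$, with $z=+h$. Then it crosses $x=d$ upward and next downward, both times transversally, without crossing $x=0$ downward meanwhile. At the downward crossing of $x=d$,*
$$z=o(1),\qquad \Pi(d,r)=R(e)+O(|r_0|)+o(1).$$

*Proof.* At time $e$ we have $x=x_-=\xi(e)+O(|r_0|)+o(1)\le-2d$. Follow the solution while $z\ge h/2$, for a time at most $A^{-1/2}$. Since $x^2\le2g$ and $r=w+x$, (3) shows that $w$ and $g$ change by $o(1)$.

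Hence $z=A(g-x^2/2)\le CA$. Where $|x|\le d$, we have $z\ge Ad^2$ and $x'\ge Ad^2/2$. Where $|x|\ge d$, we have $|z'|\ge Adz/2$, with sign opposite to that of $x$. So within time $O(A^{-1}\log A)$ the variable $x$ passes from below $-d$ to above $d$, and $z$ falls to $h/2$.

At that moment $x=-x_-+o(1)$, and $r$ has increased by $-2x_-+o(1)$. Lemma 1(a) completes the proof. ∎

### 2.2. The small turns

Let $\tau>0$ be a small constant, chosen after those above, and set $\eta=b\tau/10$ and $K=4/\sqrt b$. The next lemma is the source of the logarithm in (I).

**Lemma 3.** *Suppose that at time $u$ we have $x=0$, $|z|<h$ and $\eta/2\le|r|\le\delta/2$.*

*(a) If $|z|\le h$ on $[u-K\nu,u]$, then $z(u)r(u)<0$.*

*(b) If $z(u)r(u)\le0$, then $|z|$ reaches $h$ within time $K\nu$, with sign opposite to that of $r(u)$, and $x<0$ meanwhile.*

*Proof.* While $|z|\le h$ and $|s-u|\le K\nu$, the solution stays over $B$, and $r$ keeps its sign with $|r|\ge\eta/4$. Put $\Phi(s)=A\int_u^sx$. By (2) and (6),
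$$(ze^\Phi)'=-\epsilon^2re^\Phi,\qquad -Ab(s-u)^2\le\Phi\le-\tfrac14Ab(s-u)^2 .$$
Thus $e^{\Phi(u\pm K\nu)}\le a^{-4}$. On either side of $u$, the integral of $\epsilon^2|r|e^\Phi$ over an interval of length $K\nu$ is at least $c\epsilon^2A^{-1/2}\ge ca^{-2}$.

In (a), this integral dominates the boundary term, which is at most $ha^{-4}$. In (b), $z$ has the asserted sign for $s>u$. If $|z|<h$ persisted for time $K\nu$, we would get $|z(u+K\nu)|\ge ca^2>h$. ∎

Define the rectangle
$$\mathcal R=\{x=d,\ |z|\le h/2,\ |\Pi(d,r)|\le\eta\}.$$
Its left side is $\Pi=-\eta$ and its right side is $\Pi=\eta$. For an orbit starting in $\mathcal R$, put $s=0$ at its first arrival at $x=0$. By Lemma 1(a), $r(0)=\Pi+o(1)$ and $z(0)=o(1)$.

Let $0=u_0<u_1<\cdots$ be the successive downward crossings of $x=0$, and call $[u_{j-1},u_j]$ a *turn*. For a turn, let $\ell_-$ and $\ell_+$ be the lengths of its initial and final intervals on which $z<h$.

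**Lemma 4.** *If $\tau$ is small, the following holds on every $[0,S]\subset[0,\tau]$ on which $z\ge-h$.*

*(a) We have $z\le CA$, $|x|\le2bs+o(1)$ and $bs/2\le w(s)-w(0)\le2bs$. Moreover $|x|,|r|\le5b\tau<\min\{d,\delta/2\}$.*

*(b) The zeros of $x$ are simple. For each $u_j\le S$ we have $|z(u_j)|<h$, and $z>-h$ on $[0,u_j]$.*

*(c) There is a constant $L\ge1$ such that each turn has length at most $L\min\{\ell_-,\ell_+\}$. An unfinished turn has lasted at most $L\ell_-$.*

*Proof.* (a) Put $\varphi=(2g+(2h+1)/A)^{1/2}\ge\max\{|x|,A^{-1/2}\}$. Over $B$, (3) gives $\varphi'\le2b+A^{-1/2}$, and $\varphi(0)=o(1)$. Together with (6) and $r=w+x$, this gives all the bounds. They keep the solution over $B$.

(b) Put $G=Ag=Ax^2/2+z$ and $\zeta=ze^{-G/\rho}$. This is the usual first integral of the Toda oscillator $x'=z-\rho$, $z'=-Axz$ with $\rho$ frozen. Along (2),
$$\zeta'=e^{-G/\rho}\Big[-\epsilon^2r+\frac z\rho\Big(Ax^2+\epsilon^2r+\frac{\epsilon G(x\rho+z)}\rho\Big)\Big].$$
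We have $G\ge-h$, and $|z|$ and $Ax^2$ are at most $2(G+2h)$. So $|\zeta'|\le C_b$, with $C_b$ depending only on $b$, and $\zeta\le C_b\tau+o(1)$. On $\{h\le z\le2b,\ Ax^2\le1\}$, the function $\zeta$ has a positive lower bound independent of $\tau$. For small $\tau$ it follows that
$$
h\le z\le2b\quad\Longrightarrow\quad|x|>A^{-1/2}. \tag{7}
$$
A multiple zero of $x$ would have $z=\rho$, which (7) excludes.

At $u_j$ we have $z<\rho$, and hence $z<h$. For $j\ge1$, the preceding upward zero has $z>0$. From there to $u_j$ we have $x\ge0$, so $z'\ge-\delta$ whenever $z<0$. Thus $z(u_j)\ge-\delta\tau>-h$. By Lemma 1(c), $z$ has no interior minimum equal to $-h$.

(c) By (7), the strip $h\le z\le2b$ is crossed monotonically in time $O(A^{-1/2})$, upward if $x<0$ and downward if $x>0$. Below it $x'\le-b/2$, and above it $x'\ge b/2$. A turn therefore crosses the strip once in each direction, and its length is at most $C(\max|x|+A^{-1/2})$.

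Let $x_-<0<x_+$ be the values of $x$ at the two passages through $z=h$. For $z\ge h$,
$$(G-2b\log z)'=Ax(2b-\rho-x)+O(1),\qquad G-2b\log z\ge G/2-C,$$
and $2b-\rho-x>0$. Integrating from either passage to the upward zero of $x$ gives $G\le Ax_\pm^2+C$ at that zero.

By (3), $G'\ge-\delta$ for $x\le0$ and $G'\le\delta$ for $x\ge0$. So the same bound holds on the whole turn. Since $Ax_\pm^2>1$, we obtain
$$\max|x|+A^{-1/2}\le C|x_\pm|\le2bC\ell_\pm .$$
The estimate from $x_-$ applies equally to an unfinished turn. ∎

### 2.3. The horseshoe

We use the following theorem [Pireddu & Zanolin, 2007; Medio *et al.*, 2009].

> Let $\mathcal K_1,\dots,\mathcal K_N$, $N\ge2$, be disjoint compact subsets of a rectangle, and let $\psi$ be continuous and injective on their union. Suppose that, for each $n$, every path joining the left and right sides has a subpath in $\mathcal K_n$ whose image lies in the rectangle and joins these sides. Then $\psi$ has a compact invariant set on which it is semiconjugate to the full two-sided $N$-shift, and every periodic sequence is the itinerary of a periodic point.

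Put $N=\lfloor\tau/(200LK\nu)\rfloor$ and let $1\le n\le N$. Let $\mathcal A_n$ be the set of points of $\mathcal R$ for which $u_n\le\tau$ and $z>-h$ on $[0,u_n]$. By Lemma 4(a,b) and continuous dependence, $\mathcal A_n$ is closed, $u_n$ is continuous on it, and the subset where $u_n<\tau$ is open in $\mathcal R$.

For a point of $\mathcal A_n$, let $e$ be the time from $u_n$ to the next arrival at $|z|=h$. Call this exit *upward* or *downward* according to the sign of $z$. We need three facts.

**(i) The right side of $\mathcal R$ does not meet $\mathcal A_n$.** There $r(0)=\eta+o(1)$. By Lemma 3, $z$ reaches $-h$ before the first turn is completed.

**(ii) The left side lies in $\mathcal A_n$, with $u_n<\tau$ and an upward exit at $e<s_1$.** Lemma 3(a) gives $z(0)>0$. On $[0,\tau/100]$, Lemma 4(a) gives $r\le-\eta+4bs+o(1)\le-\eta/2$, so $z$ stays positive. By Lemmas 3(b) and 4(c), each turn there has $\ell_-\le K\nu$ and length at most $LK\nu$. Hence $u_N\le\tau/200$ and $e\le K\nu$.

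**(iii) A point of $\mathcal A_n$ with $u_n=\tau$ has a downward exit at $e<s_1$.** Some turn ending at a time $u_j\in[\tau/2,\tau]$ has length at least $\tau/(2N)\ge LK\nu$. Its final interval therefore has length $\ell_+\ge K\nu$. Also
$$r(u_j)=w(u_j)\ge-\eta+b\tau/4-o(1)\ge\eta.$$
By Lemma 3, $z$ reaches $-h$ within time $K\nu$ after $u_j$, before another turn is completed. This forces $j=n$.

Let $\psi$ be the first return map to $\{x=d,\ x'<0\}$. Let $\mathcal K_n$ consist of the points $p\in\mathcal A_n$ with an upward exit at $e\in[s_1,s_2]$ and with $\psi(p)\in\mathcal R$.

By Lemmas 1, 2 and 4(a), these orbits meet $x=d$ only transversally up to their return. So $\psi$ is continuous and injective on the union of the $\mathcal K_n$. Lemma 1(c) shows that each $\mathcal K_n$ is compact. The sets are disjoint, because an orbit from $\mathcal K_n$ crosses $x=0$ downward exactly $n+1$ times before it returns.

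Now let $\gamma:[0,1]\to\mathcal R$ run from the left side to the right side. By (i) and (ii), there is $\theta_n$ such that $\gamma([0,\theta_n])\subset\mathcal A_n$ and $u_n=\tau$ at $\gamma(\theta_n)$.

On $[0,\theta_n]$, consider the conditions "upward exit with $e<s_2$" and "downward exit with $e<s_2$". Both are open by Lemma 1(c). The first holds at $0$ by (ii), and the second holds at $\theta_n$ by (iii). Let $\theta''$ be the first parameter at which the first condition fails. Neither condition holds at $\theta''$. Hence $e\to s_2$ as $\theta\uparrow\theta''$, and at $\theta''$ the exit is upward with $e=s_2$.

Let $\theta'<\theta''$ be the last parameter with $e=s_1$. On $[\theta',\theta'']$, Lemma 2 applies with $|r_0|\le5b\tau$. The path $\psi\circ\gamma$ has $|z|<h/2$ and satisfies
$$\Pi=R(e)+O(\tau)+o(1).$$
By (5), if $\tau$ was chosen small enough, $\Pi$ passes from above $\eta$ to below $-\eta$. A further subpath of $\gamma$ therefore lies in $\mathcal K_n$, and its image joins the two sides of $\mathcal R$.

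The quoted theorem now gives the shift on $N\ge c/\nu$ symbols and the periodic orbits. Return times are bounded in $s$, so they are at most $C\epsilon$ in $t$. The variational principle and Abramov's formula give entropy at least $(\log N)/(C\epsilon)$ for the flow. This proves (I).

## 3. Slow-fast dynamics and control of chaos

We return to the time $t$, keeping $\rho=-y$ and $A=a\epsilon$. Let $\Lambda$ be a nonempty compact invariant set. At a maximum of a smooth function $f$ over $\Lambda$ we have $\dot f=0$ and $\ddot f\le0$. In particular, on $\Lambda$,
$$
\min_\Lambda(y+z)\le x\le\max_\Lambda(y+z). \tag{8}
$$
The Appendix proves the following bound.

**Proposition 5.** *There are $c,M>0$, depending only on $b$, such that if $a\ge2$ and $A\le c\log a$, then $|x|,|y|\le M$ and $|z|\le M(1+A)$ on every compact invariant set.*

### 3.1. Large values of $a$

Decrease $c$ so that $\lambda:=e^{AM}\le a^{1/20}$. Here $o(1)$ refers to $a\to\infty$, uniformly in $\epsilon$ and $\Lambda$. We show that $\Lambda$ is a single point once $a\ge a_0(b)$.

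**Step 1: $y\ge0$ on $\Lambda$.** Where $\rho>0$, the function $Q=ze^{-Ax}/\rho$ satisfies
$$\dot Q=\frac{e^{-Ax}}\rho\Big[az(\rho-z)+b-\rho-z\Big(x+\frac z\rho\Big)\Big].$$
Put $Q_1=8\lambda/(ab)$ and $Q_2=1/(2\lambda)$. If $Q_1\le Q\le Q_2$, then $8\rho/(ab)\le z\le\rho/2$, and the bracket is at least $z(a\rho/2-M-1)+b-\rho$.

- For $\rho\le b/2$, this is at least $z(az-M-1)+b/2\ge b/4$.
- For $\rho\ge b/2$, we have $z\ge4/a$, and it is at least $az\rho/4+b-\rho\ge b$.

So $\dot Q\ge b/(4\lambda M)$ when $Q_1\le Q\le Q_2$.

Suppose some point of $\Lambda$ has $\rho>0$ and $Q\ge Q_1$. Since $\dot\rho=x\rho+z$, both inequalities persist, and eventually $Q\ge Q_2$ for all later times. Then $z/\rho\ge1/(2\lambda^2)$ and
$$\frac d{dt}\log(\rho^az)=\frac{az}\rho-\frac\rho z+\frac bz\ge\frac a{2\lambda^2}-2\lambda^2\ge1 .$$
This contradicts boundedness. Hence $z<\kappa\rho$ wherever $\rho>0$, where $\kappa=\lambda Q_1=o(1)$.

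Now $\dot\rho\le(M+\kappa)\rho$ wherever $\rho>0$, so $\rho>0$ persists backward in time. The identity
$$x(t)=\int_0^\infty e^{-v}(z-\rho)(t-\epsilon v)\,dv$$
shows that $x<0$ at all such points. Thus $\dot\rho\le\kappa\rho$ there, and the same identity gives
$$x\le-\frac{1-\kappa}{1+\kappa\epsilon}\,\rho\le-\frac\rho2.$$
If $\max_\Lambda\rho>0$, then at a maximum point $\kappa\rho>z=-x\rho\ge\rho^2/2$. So $\max_\Lambda\rho<2\kappa$, and $z>0$ at that point. Along its forward orbit $\rho$ and $z$ stay positive, and $\dot z\ge b-2\kappa$. This is again impossible.

**Step 2: $x,y,z>0$ on $\Lambda$.** On $z=0$ we have $\dot z=y+b>0$. So a point with $z\le0$ has an $\alpha$-limit set $\Lambda'\subset\{z\le0\}$. At a maximum of $x$ over $\Lambda'$,
$$0\ge\epsilon\ddot x=x(y-az)+y-z+b,$$
so $x<0$ on $\Lambda'$. But for $a\ge1+b$, Lemma 6(c) of the Appendix gives a point of $\Lambda'$ with $y<1$ and $x=y/(1-y)\ge0$. This contradiction shows that $z>0$ on $\Lambda$.

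Then $y>0$, since $\dot y=-z<0$ at $y=0$. Finally $x>0$ by (8).

**Step 3: localization.** Put $\mu=(b/a)^{1/3}$, $Y=ye^{\epsilon x}$ and $Z=ze^{-Ax}$. Then
$$\dot Y=e^{\epsilon x}(y^2+yz-z),\qquad \dot Z=e^{-Ax}\big(y+b-az(y+z)\big).$$
At a maximum of $Z$ we have $az^2\le M+b$. So $z=O(\lambda a^{-1/2})=o(\mu)$ on $\Lambda$. At a maximum of $Y$ we have $y^2\le z$. So $y$, and by (8) also $x$, is $O(a^{-1/5})$. Hence $Ax=o(1)$, and $Y/y$ and $Z/z$ are $1+o(1)$ uniformly. We use the extrema of $Y$ and $Z$ successively:

| Point | Relation there | Consequence on $\Lambda$ |
|---|---|---|
| maximum of $YZ$ | $(a-1)(y+z)+z/y=(y+b)/z$ | $yz\le(1+o(1))\mu^3$ |
| maximum of $Y$ | $y^3\le yz$ | $y\le(1+o(1))\mu$ |
| minimum of $Z$ | $az(y+z)=y+b$ | $z\ge(1-o(1))\mu^2$ |
| minimum of $Y$ | $y^2=z(1-y)$ | $y\ge(1-o(1))\mu$ |
| maximum of $Z$ | $az(y+z)=y+b$ | $z\le(1+o(1))\mu^2$ |

Thus $x,y=(1+o(1))\mu$ and $z=(1+o(1))\mu^2$ on $\Lambda$.

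**Step 4: $\Lambda$ is a point.** Let $\|\cdot\|$ be the maximum norm over $\Lambda$. At an extremum of $\dot x$ we have $\dot x=\dot y+\dot z$. At an extremum of $\dot z$ we have $ax\dot z=\dot y-az\dot x$. Therefore
$$\|\dot x\|\le\|\dot y\|+\|\dot z\|,\qquad \|\dot z\|\le(1+o(1))\mu\|\dot x\|+O(\mu^2)\|\dot y\| .$$
It follows that $\|\dot z\|\le(1+o(1))\mu\|\dot y\|$ and $\|\dot x\|\le2\|\dot y\|$.

Let $V=y^2+yz-z=\dot y+\epsilon y\dot x$. At a maximum of $|V|$ we have $|\dot y|\ge(1-o(1))\|\dot y\|$ and
$$0=\dot V=(2y+z)\dot y-(1-y)\dot z.$$
Hence $(2-o(1))\mu\|\dot y\|\le(1+o(1))\mu\|\dot y\|$, so all three derivatives vanish on $\Lambda$. Equilibria satisfy $ax^3-(b+1)x-b=0$, which has exactly one positive root. This proves (II) for $a\ge a_0$.

### 3.2. Bounded values of $a$

Let $2\le a\le a_0$ and $A\le c_1\log a$, so that $\epsilon\le c_1$. By Proposition 5, $\Lambda$ lies in a fixed box. We use a cone argument in the manner of Smith [1980].

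For two solutions in $\Lambda$, let $p$ be the difference of their $x$-components and $q$ the difference of their $(y,z)$-components. Almost everywhere,
$$\epsilon\frac d{dt}|p|\le-|p|+2|q|,\qquad|\dot q|\le C(|p|+|q|).$$
Wherever $\Delta=|p|-4|q|$ is positive,
$$\dot\Delta\le\Big(-\frac1{2\epsilon}+5C\Big)|p|\le-\Delta,$$
provided $c_1$ is small. A positive value of $\Delta$ would then grow without bound in backward time. Hence $|p|\le4|q|$, and $\Lambda$ is the graph of a Lipschitz function $x=f(y,z)$.

Extend $f$ to a Lipschitz function on $\mathbb R^2$, insert it in the last two equations of (1), and cut off the resulting field outside a large disc. The flow on $\Lambda$ is then conjugate to a restriction of a flow on the two-sphere. Continuous flows on compact surfaces have zero topological entropy [Young, 1977]. This completes the proof of (II).

## 4. Conclusions

We have proved that the Ray–Ghosh system has horseshoes for every $b>0$ and every $\epsilon\in(0,1]$ once $a$ is large. We have also proved that, for every $a\ge2$ and $b>0$, a small enough $\epsilon$ removes chaos from the entire phase space. The second statement covers the pairs $(2.9,0.25)$ and $(3.17,0.26)$ examined by Ray and Ghosh. The first shows that no single value of $\epsilon$ controls all parameters. Together they place the transition at $\epsilon\asymp(\log a)/a$.

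We have not computed the constants $c_1$ and $c_2$, and we do not claim that the horseshoes attract. Proving that the attractor observed numerically at $(a,b,\epsilon)=(2.9,0.25,1)$ is chaotic remains open.

## Appendix: The a priori bound

Let $a\ge2$ and $0<\epsilon\le1$, and let $\Lambda$ be a nonempty compact invariant set. Put $y^+=\max\{y,0\}$ and $m=\max\{2+b+b^2,\ \max_\Lambda|y|\}$.

**Lemma 6.** *The following hold on $\Lambda$.*

*(a) $z\ge-2\max_\Lambda y^+-(1+b+b^2)\ge-3m$.*

*(b) $|x|\le11m$ and $z\le2m+8Am^2$.*

*(c) At a maximum of $W=y+\epsilon x$ we have $(1+x)y=x$ and $y<\max\{1,b/(a-1)\}$. Consequently $y\le1+b+22\epsilon m$ on $\Lambda$.*

*Proof.* (a) Consider a minimum of $z$, and assume $z\le-1$ there. Then $x=-(y+b)/(a|z|)$, so $x\ge-y^+-b$ and $xy\le b^2$. The inequality
$$0\le\ddot z=(a/\epsilon)|z|(y+z-x)+xy-z$$
gives $y+z-x\ge-1-b^2$, and (a) follows.

(b) At a maximum of $F=z/a+\epsilon(x-m)^2/2$, the equation $\dot F=0$ gives
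$$mz+(x-m)(x-y)=(y+b)/a\le m^2 .$$
By (a), $(x-m)(x-y)\le4m^2$, so $|x|\le3m$ at this point. Since $(x-m)(x-y)\ge-m^2$, also $z\le2m$ there. Hence $F\le2m/a+8\epsilon m^2$ on $\Lambda$, which gives
$$z\le2m+8Am^2,\qquad (x-m)^2\le16m^2+10m/A.$$
If $Am\ge1$, the second bound gives $x\le7m$. Otherwise the first bound and (8) give $x\le11m$. Finally $x\ge-4m$ by (8).

(c) We have $\dot W=xy+y-x$. At a maximum, therefore, $(1+x)(y-1)=-1$ and $\dot y=-\epsilon\dot x$. Suppose $y\ge\max\{1,b/(a-1)\}$. Then $y>1$ and $x<-1$. From
$$0\ge\ddot W=\dot x\,[(y-1)-\epsilon(1+x)]$$
we get $y+z\le x$. So the point lies in
$$D=\{x<-1,\ y+z<-1,\ z<-1-b/(a-1)\}.$$
On $\overline D$ we have $\epsilon\dot x\le-(x+1)$ and $\dot z\le-(a-1)|z|-1+b\le-a$. On the face $y+z=-1$ we have $y\ge0$ and $\dot y+\dot z\le-(a-1)|z|+b<0$. Thus $D$ is forward invariant and $z$ is unbounded along the orbit, a contradiction. The last assertion follows from (b). ∎

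**Proof of Proposition 5.** By Lemma 6 it suffices to bound $m$. If this fails, there is a sequence of parameters and compact invariant sets with $A/\log a\to0$ and $m\to\infty$. We use $o(1)$ along this sequence.

We have $\epsilon\to0$. Lemma 6 then gives $\max y^+=o(m)$, so $m=\max_\Lambda\rho$ and $z\ge-o(m)$. Put
$$\beta=m^{-1/2},\qquad X=\beta x,\qquad P=\rho/m\le1,\qquad U=z/m\ge-o(1).$$
The function $H=\rho+z/a+\epsilon(x^2/2-x)$ satisfies
$$
\dot H/m=(1-1/a)P+\beta X-X^2+b/(am). \tag{9}
$$
Take an orbit that maximizes $H$ over $\Lambda$ at $t=0$, with values $X_0,P_0,U_0$ there. By (9), $|X_0|\le1.1$. Comparison with a point where $\rho=m$ gives
$$
P_0+U_0/a\ge1-o(1)/a-O(\epsilon). \tag{10}
$$
We will find a larger value of $H$ on this orbit.

In the time $\sigma=t\sqrt m/\epsilon$, the equations are
$$
X_\sigma=U-P-\beta X,\qquad P_\sigma=\epsilon XP+\epsilon\beta U,\qquad U_\sigma=-AXU+\epsilon\beta(b/m-P). \tag{11}
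$$
We shall use the following observation three times.

($*$) *Backward from $t=0$, the variable $X$ cannot move monotonically to $\pm4$ with its greatest speed at most ten times its least speed.*

Indeed, $\dot H/m\le1.1-X^2$ for $|X|\le4$. Moreover
$$\int(1.1-X^2)^+\,dX<1.6,\qquad \int_{1.1}^4(X^2-1.1)\,dX>17.$$
So $H$ would be larger at $X=\pm4$ than at $t=0$.

First, we claim that $U_0<100(1+A)$. Otherwise, while $|X|\le4$ and $|U-U_0|\le U_0/2$, (11) gives $|X_\sigma-U|\le2$ and $|dU/dX|\le8A+1$. Then $U$ changes by less than $U_0/2$ while $X$ travels backward to $-4$. This contradicts ($*$).

Next, for $p>0$ and $P,U>0$, define the Volterra-type function
$$E=\tfrac12AX^2+a\phi(P)+\phi(U),\qquad\phi(v)=v-p-p\log(v/p)\ge0.$$
Differentiation gives
$$
\dot E=-aX^2+aU(1-p/P)+(p/U-1)(P-b/m). \tag{12}
$$
Also, as long as $P\ge0$, (9) gives
$$
\frac{H(T)-H(0)}m\ge\int_0^T\Big(\frac P2-2X^2-\beta^2\Big)dt. \tag{13}
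$$
After passing to a subsequence, there are two cases.

*Case 1: $a$ is bounded.* Then $A\to0$. On bounded $\sigma$-intervals, (11) gives $X_\sigma=U_0-P_0+o(1)$. By ($*$), $U_0-P_0\to0$, and (10) gives $P_0\ge1/2$.

Take $p=P_0$, so that $E(0)=o(1)$. While $E$ is small, (12) gives $\dot E\le-aX^2+C\sqrt E$. For a small fixed $T$ it follows that $E\le Ct^2+o(1)$ and $P\ge1/4$ on $[0,T]$, and that $\int_0^TX^2\le CT^2+o(1)$. For $T$ small enough, (13) gives $H(T)>H(0)$, a contradiction.

*Case 2: $a\to\infty$.* By (10), $1-P_0=O((1+A)/a)$.

We claim that $U_0>a^{-1/8}$. Otherwise, follow the orbit backward while $|X|\le4$, $P\ge0.9$ and $U\le1/4$. There $-X_\sigma\in[\frac12,2]$, so this lasts for a $\sigma$-time at most $12$. During it, $P$ changes by $O(\epsilon)$ and
$$U\le(a^{-1/8}+\epsilon)e^{48A}=o(1),$$
because $A=o(\log a)$. Thus $X$ reaches $4$, contrary to ($*$).

Take $p=1$. The bounds on $X_0,P_0,U_0$ give $E(0)\le(\frac18+o(1))\log a$. While $E\le\frac15\log a$, we have $P=1-o(1)$ and $1/U\le3a^{1/5}$. Since $P\le1$ on $\Lambda$, (12) gives
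$$\dot E\le-aX^2+3a^{1/5}.$$
These bounds therefore persist up to $T=a^{-1/3}$, and $\int_0^TX^2\le(\log a)/a=o(T)$. By (13), $H(T)>H(0)$, again a contradiction. ∎
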